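\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\DeclareMathOperator{\Av}{Av}
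\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Nilpotent and polynomial recurrence]{Optimal quantitative recurrence for nilpotent pairs, and degree-free bounds for polynomial iterates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We bound multiple recurrence for non-commuting transformations and for polynomial iterates in terms of the linear commuting case. Let $c_d(\alpha)$ be the best constant in the Furstenberg--Katznelson theorem for $d$ commuting transformations and sets of measure $\alpha$. We prove the following.
\begin{itemize}
\item If $T_1,T_2$ generate a nilpotent group of any step, then for all $A$ and $\epsilon>0$,
\[\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)>c_2(\mu(A))-\epsilon\]
for a syndetic set of $n$. This is best possible.
\item In particular, the nilpotent Roth theorem holds with the lower bound $\exp(-C\log^C(2/\mu(A)))$, where $C$ is absolute.
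\item For any transformation $T$ and any integer polynomials $p_1,\dots,p_d$ vanishing at $0$,
\[\mu(A\cap T^{-p_1(n)}A\cap\dots\cap T^{-p_d(n)}A)>c_d(\mu(A))-\epsilon\]
for a syndetic set of $n$. Thus the constant in this form of the polynomial Szemer\'edi theorem does not depend on the polynomials, or even on their degrees.
\end{itemize}
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Quantitative recurrence}
Khintchine \cite{K} proved that the integers $n$ with $\mu(A\cap T^{-n}A)>\mu(A)^2-\epsilon$ always form a \emph{syndetic} set, that is, a set with bounded gaps. The recurrence theorems of Furstenberg and Katznelson \cite{FK}, Bergelson and Leibman \cite{BL96} and Leibman \cite{L98} show that far more general intersections have positive measure. They do not say how large this measure is. Following Donoso and Sun \cite{DS}, we consider:

\begin{ques}\label{Q:main}
Let $g_1(n),\dots,g_d(n)$ be sequences of measure preserving transformations of $(X,\mathcal X,\mu)$. For which functions $F$ is
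\[\{n\in\Z:\ \mu(A\cap g_1(n)^{-1}A\cap\dots\cap g_d(n)^{-1}A)\geq F(\mu(A))\}\]
syndetic for every $A\in\mathcal X$?
\end{ques}

Such an $F$ is called \emph{good} for $(g_1,\dots,g_d)$. When $g_i(n)=T_i^n$ we say that it is good for $(T_1,\dots,T_d)$.

In several cases a power of $\mu(A)$ is good. For ergodic systems, Bergelson, Host and Kra \cite{BHK} obtained $x^3-\epsilon$ for $(T,T^2)$, and Chu \cite{Chu} obtained $x^4-\epsilon$ for two commuting transformations. Chu's exponent is sharp \cite{DS}; see \cite{FSSSZ,SSZ} for the combinatorial counterparts. The function $x^{d+1}-\epsilon$ is good for commuting transformations along linearly independent polynomials vanishing at $0$, by work of Frantzikinakis and Kuca \cite{FrKu}. Koutsogiannis, Kuca and Sun \cite{KKS} recently treated $2$-step nilpotent actions along polynomials of distinct degrees.

In general no power is good. Donoso and Sun \cite{DS} gave an ergodic example of this with two transformations generating a $2$-step nilpotent group, and there are examples with powers of one transformation \cite{BHK,DLMS}. The known general lower bounds come from compactness arguments, as in \cite{BHMP}. They are not explicit, and they depend on the step of the group and on the polynomials. As far as we know, no explicit good function was available even in the setting of the nilpotent Roth theorem of Bergelson and Leibman \cite{BL02}.

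We show that, in two basic cases, nilpotency and polynomial iterates cost nothing in comparison with commuting transformations and linear iterates. Define
\begin{equation}\label{E:cd}
c_d(\alpha)=\inf\ \sup_{n\neq0}\ \nu(B\cap S_1^{-n}B\cap\dots\cap S_d^{-n}B),
\end{equation}
where the infimum runs over all systems $(Y,\nu,S_1,\dots,S_d)$ with commuting transformations, ergodic or not, and all sets $B$ with $\nu(B)=\alpha$. The multidimensional Szemer\'edi theorem implies that $c_d(\alpha)>0$ for $\alpha>0$, and \cite{Gow} makes this effective.

\begin{thm}\label{T:nil}
Let $(X,\mathcal X,\mu,T_1,T_2)$ be a system in which $T_1$ and $T_2$ generate a nilpotent group. For every $A\in\mathcal X$,
\[\lim_{k\to\infty}\ \lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\mu(A\cap T_1^{-k!n}A\cap T_2^{-k!n}A)\ \geq\ c_2(\mu(A)).\]
In particular, $c_2-\epsilon$ is good for $(T_1,T_2)$ for every $\epsilon>0$.
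\end{thm}

Commuting pairs are a special case, so $c_2$ cannot be increased at any point. Thus Theorem \ref{T:nil} identifies the optimal bound for nilpotent pairs, and this bound is the same in every step.

The function $c_2$ is governed by corner-free sets, for which Jaber, Liu, Lovett, Ostuni and Sawhney \cite{JLLOS} proved quasi-polynomial bounds. Together with the example of \cite{DS}, this gives the following.

\begin{thm}\label{T:quasi}
There are absolute constants $C,c>0$ with the following properties.
\begin{enumerate}
\item The function $F(x)=\exp(-C\log^C(2/x))$ is good for every pair $(T_1,T_2)$ generating a nilpotent group.
\item There is an ergodic system, with $\langle T_1,T_2\rangle$ nilpotent of step $2$, in which for every small $\alpha>0$ some set $A$ of measure $\alpha$ satisfies
\[\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)\leq\exp(-c\log^2(1/\alpha))\quad\text{for all }n\neq0.\]
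\end{enumerate}
\end{thm}

Proposition \ref{P:corners} below shows that the gap between (1) and (2) is just the gap in the corners problem. By passing to powers, (1) extends to virtually nilpotent groups. For solvable groups of exponential growth, even qualitative recurrence fails \cite{BL04}.

Our last result allows any number of iterates of one transformation.

\begin{thm}\label{T:poly}
Let $(X,\mathcal X,\mu,T)$ be a system and let $p_1,\dots,p_d\in\Z[n]$ vanish at $0$. For every $A\in\mathcal X$,
\[\liminf_{k\to\infty}\ \lim_{N-M\to\infty}\frac1{N-M}\sum_{n=M}^{N-1}\mu\Bigl(A\cap\bigcap_{i=1}^dT^{-p_i(k!n)}A\Bigr)\ \geq\ c_d(\mu(A)).\]
In particular, $c_d-\epsilon$ is good for $(T^{p_1(n)},\dots,T^{p_d(n)})$ for every $\epsilon>0$.
\end{thm}

We do not claim that $c_d$ is optimal here. The point is that it is effective and depends only on the number of polynomials. By the correspondence principle, the three lower bounds above also hold for the upper Banach density of subsets of a countable nilpotent group, respectively of $\Z$.

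In both Theorem \ref{T:nil} and Theorem \ref{T:poly}, we show that the relevant limit is the density of corners in a random array indexed by $\Z^d$. For commuting transformations with linear iterates, an orbit is such an array. In our cases orbits do not have the required shape, and the main work is to build the array by other means. For Theorem \ref{T:nil} we glue it together from lines, using conditional independence. For Theorem \ref{T:poly} we use the linear structure of a Lie algebra.

Several tools are borrowed. Sated extensions, and their use to describe characteristic factors by invariant functions, are due to Austin \cite{A10,A16}. Lemma \ref{L:two} is a rational version of Leibman's structure theorem for unitary actions \cite{L00}. Orbit closures of the diagonal in a power of a nilmanifold were studied in \cite{L10}.

We have not been able to prove the common generalization of our two results.

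\begin{ques}
Is $c_d-\epsilon$ good for all polynomial sequences $g_1,\dots,g_d$ with $g_i(0)=\mathrm{Id}$ in a nilpotent group of transformations?
\end{ques}

Proposition \ref{P:nilmanifold} gives a positive answer for translations of nilmanifolds.

\subsection{Notation and conventions}
Probability spaces are standard and transformations are invertible. Functions are real valued, and bounded unless stated otherwise. We write $Tf=f\circ T$ and $[N]=\{1,\dots,N\}$.

The symbol $\Av_n$ denotes the limit of averages over intervals whose lengths tend to infinity. The limits of this kind that we use exist by Walsh's theorem \cite{W,ZK}. If $\Av_n a(rn)>\beta$ for a bounded sequence $a$, then $\{n:a(n)>\beta\}$ is syndetic. This gives the last sentences of Theorems \ref{T:nil} and \ref{T:poly}. The symbol $\lim_r$ denotes the limit along $r=k!$.

For a group $K$ acting on $X$, we denote its invariant $\sigma$-algebra by $\cI(K)$. If $K$ is finitely generated and nilpotent, $K_q$ is the subgroup generated by the $q$-th powers. It is characteristic and of finite index, and every finite index subgroup contains some $K_q$. We put $\cK(K)=\bigvee_q\cI(K_q)$.

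\section{Combinatorial preliminaries}

\subsection{Random arrays}
A \emph{corner} in $\Z^d$ is a tuple $(z,z+me_1,\dots,z+me_d)$ with $m\neq0$.

\begin{lem}\label{L:convex}
The function $c_d$ is convex and continuous on $[0,1]$, and $c_{d+1}\leq c_d$.
\end{lem}

\begin{proof}
Convexity follows by taking weighted disjoint unions of systems, and it gives continuity on $(0,1)$. At the endpoints, use
\[\max\{0,1-(d+1)(1-\alpha)\}\leq c_d(\alpha)\leq\alpha.\]
For the last claim, adjoin the identity as a new transformation.
\end{proof}

\begin{lem}\label{L:array}
Let $(\xi_z)_{z\in\Z^d}$ be random variables with values in $[0,1]$. Suppose that $\E\,\xi_z=\alpha$ for every $z$, and that $\E\,\xi_z\xi_{z+me_1}\cdots\xi_{z+me_d}=\beta$ for every corner. Then $\beta\geq c_d(\alpha)$.
\end{lem}

\begin{proof}
Average the law of the array over shifts in large boxes and take a weak limit. This gives a stationary array satisfying the same hypotheses. Let $(t_z)$ be independent uniform variables in $[0,1]$, independent of the array. Apply \eqref{E:cd} to the shifts of $(\xi_z,t_z)_{z\in\Z^d}$ and the event $B=\{t_0<\xi_0\}$.
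\end{proof}

\subsection{Corner-free subsets of $[N]^2$}
Let $\delta(N)$ be the largest density of a subset of $[N]^2$ that contains no corner. By Behrend's construction \cite{Beh} and by \cite{JLLOS}, there are $C_0,c_0>0$ such that
\begin{equation}\label{E:delta}
\exp(-C_0\sqrt{\log N})\leq\delta(N)\leq C_0\exp(-c_0(\log N)^{c_0}).
\end{equation}
For irrational $\theta$, the transformations
\begin{equation}\label{E:DS}
T_1(x,y,z)=(x+\theta,y+x,z),\qquad T_2(x,y,z)=(x+\theta,y,z+x)
\end{equation}
of $\T^3$ generate a $2$-step nilpotent group that acts ergodically \cite{DS}. Part (2) of the next statement is the construction of \cite{DS}.

\begin{prop}\label{P:corners}
Let $N\geq1$.
\begin{enumerate}
\item If $\alpha>2\delta(N)$, then $c_2(\alpha)\geq\alpha/(2N^3)$.
\item If $\alpha\leq\delta(N)/36$, then the system \eqref{E:DS} has a set $A$ of measure $\alpha$ with $\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)\leq1/N$ for all $n\neq0$.
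\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $S_1,S_2$ commute and let $\nu(B)=\alpha$. For $y$ in a set of measure at least $\alpha/2$, the set $\{(i,j)\in[N]^2:S_1^iS_2^jy\in B\}$ has density at least $\alpha/2$, and so contains a corner. There are at most $N^3$ corners in $[N]^2$, so one of them occurs with probability at least $\alpha/(2N^3)$.

(2) Take a corner-free set $\Lambda\subseteq[N]^2$ of density $\delta(N)$. Let $B\subseteq\T^2$ be a subset of measure $\alpha$ of $\frac1{3N}\Lambda+[0,\frac1{6N})^2$, and put $A=\T\times B$. For $n\neq0$ the variable $t=nx+\binom n2\theta$ is uniform on $\T$. So the measure in question is the probability that $(y,z)$, $(y+t,z)$ and $(y,z+t)$ all lie in $B$. Since $B\subseteq(0,\frac12]^2$, the squares containing these points either coincide or come from a corner in $\Lambda$. Hence they coincide, and $t$ is within $1/(6N)$ of $0$.
\end{proof}

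\section{Nilpotent actions and nilsystems}\label{S:nil}

\subsection{Two subgroups of a nilpotent group}
Let $G$ be a finitely generated torsion-free nilpotent group, with rational Lie algebra $\fg$, acting unitarily on a Hilbert space. For a subalgebra $\fk\subseteq\fg$, let $\cK(\fk)$ be the closure of the space of vectors fixed by a finite index subgroup of $G\cap\exp\fk$. Let $P_\fk$ be the orthogonal projection onto it.

\begin{lem}\label{L:two}
If the subalgebras $\mathfrak a$ and $\mathfrak b$ generate $\mathfrak c$, then $P_{\mathfrak a}P_{\mathfrak b}=P_{\mathfrak c}$.
\end{lem}

\begin{proof}
Let $\cL_j$ be the closed span of the spaces $\cK(\fk)$ with $\dim\fk\geq j$. For $\dim\fk=j$, put $\cL(\fk)=\cK(\fk)\cap\cL_{j+1}^\perp$. The projection onto $\cL_{j+1}$ commutes with $G$, so it preserves $\cK(\fk)$. Hence $\cK(\fk)\subseteq\cL(\fk)\oplus\cL_{j+1}$, and the spaces $\cL(\fk)$ span the whole Hilbert space.

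We claim that if $U\in G$ and $\log U\notin\fk$, then each $f\in\cL(\fk)$ is orthogonal to all vectors fixed by $U$. Put $\fn_0=\fk$ and let $\fn_{i+1}$ be the normalizer of $\fn_i$. This chain reaches $\fg$, and we use induction on the least $i$ with $\log U\in\fn_i$. We must show that $f^*=\Av_mU^mf$ vanishes.

Suppose that $i=1$. Then $U$ normalizes $K=G\cap\exp\fk$, so $f^*\in\cL(\fk)$. The projection of $f^*$ onto the $K_q$-fixed vectors is fixed by $U$ as well. It therefore lies in $\cK(\fk+\Q\log U)\subseteq\cL_{j+1}$. These projections converge to $f^*$ along $q=k!$, so $f^*\in\cL_{j+1}\cap\cL_{j+1}^\perp=\{0\}$.

Suppose that $i\geq2$, and let $m\neq0$. The subalgebra $\Ad(U^m)\fk$ is contained in $\fn_{i-1}$. It differs from $\fk$, because $\log U$ does not normalize $\fk$. So it contains $\log U'$ for some $U'\in G$ with $\log U'\in\fn_{i-1}\setminus\fk$. The vector $U^mf$ is a limit of vectors fixed by powers of $U'$, so it is orthogonal to $f$ by induction. Thus the vectors $U^mf$ are pairwise orthogonal, and $f^*=0$.

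By the claim, $P_{\mathfrak a}$ vanishes on $\cL(\fk)$ when $\mathfrak a\not\subseteq\fk$. When $\mathfrak a\subseteq\fk$, it is the identity there. The same holds for $\mathfrak b$ and $\mathfrak c$, and the lemma follows.
\end{proof}

Until the end of Section \ref{S:lines}, $G$ is the free nilpotent group of a fixed step on two generators $T_1,T_2$. A \emph{$G$-system} is a probability space on whose functions $G$ acts by measure preserving transformations. Let $\phi\colon G\to\Z$ be the homomorphism with $\phi(T_1)=\phi(T_2)=1$, and let $H$ be its kernel. In every $G$-system we put
\[\cU=\cK(\langle T_1\rangle),\qquad\cV=\cK(\langle T_2\rangle),\qquad\cH=\cK(H),\qquad\cC=\cU\vee\cV.\]
We write $\cU(X)$, and so on, when the system needs to be specified. The $\sigma$-algebras $\cU$ and $\cV$ are in general not $G$-invariant. Let $u,v,h$ be maps from $X$ to standard spaces that generate $\cU,\cV,\cH$ respectively. For a function $f$, define $\bar f$ by
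\[\E(f|\cC)(x)=\bar f(u(x),v(x)).\]

The element $T_1$ generates $G$ together with $T_2$, and also together with $H$. By Lemma \ref{L:two}, a $\cU$-measurable function therefore has the same conditional expectation on $\cV$ as on $\cH$. So in every $G$-system,
\begin{equation}\label{E:key}
\int ab\,d\mu=\int\E(a|\cH)\,b\,d\mu\qquad\text{for }a\in L^\infty(\cU),\ b\in L^\infty(\cV).
\end{equation}

\subsection{A limit formula}
The next notion and the lemma after it are due to Austin \cite{A10,A16}.

\begin{defn}
A $G$-system $X$ is \emph{sated} if $\E(f|\cC(\tilde X))=\E(f|\cC(X))$ for every extension $\tilde X$ of $X$ and every $f\in L^2(X)$.
\end{defn}

\begin{lem}\label{L:sated}
Every $G$-system has a sated extension.
\end{lem}

\begin{proof}
The $\sigma$-algebra $\cC$ can only grow under extensions. Starting from the given system $X_0$, construct extensions $X_0\leftarrow X_1\leftarrow\cdots$ and functions $f_k\in L^2(X_k)$ as follows. Arrange that, for each $j$, every member of a countable dense subset of $L^2(X_j)$ occurs infinitely often among the $f_k$. Choose $X_{k+1}$ so that $\|\E(f_k|\cC(X_{k+1}))\|_2$ is within $2^{-k}$ of its supremum over all extensions of $X_k$.

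Let $X$ be the inverse limit, and let $\tilde X$ extend $X$. Then $\|\E(f|\cC(\tilde X))\|_2\leq\|\E(f|\cC(X))\|_2$ for a dense set of $f$. As $\cC(X)\subseteq\cC(\tilde X)$, the two projections agree on $L^2(X)$.
\end{proof}

Let $\mu\times_\cH\mu$ be the relatively independent self-joining of $\mu$ over $\cH$. By \eqref{E:key}, the pair $(u(x),v(x'))$ has the same law under $\mu\times_\cH\mu$ as $(u(x),v(x))$ has under $\mu$. Hence the right side of the next formula is well defined.

\begin{prop}\label{P:limit}
If $X$ is sated, then for all $f_0,f_1,f_2$,
\begin{multline*}
\lim_r\Av_n\int f_0\cdot T_1^{rn}f_1\cdot T_2^{rn}f_2\,d\mu\\
=\int\bar f_0(u(x),v(x'))\,f_1(x)f_2(x')\,d(\mu\times_\cH\mu)(x,x').
\end{multline*}
\end{prop}

\begin{proof}
Denote the average on the left by $\Lambda_r(f_0,f_1,f_2)$. Fix an invariant mean $\mathbb M$ on $\Z$. On the algebra of bounded sequences $F\colon\Z\to L^\infty(X)$, define
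\[\tau(F)=\mathbb M_n\int F(n)\,d\mu,\qquad(g\cdot F)(n)=g\bigl(F(n-\phi(g))\bigr).\]
This is an action of $G$ that preserves $\tau$. Consider the sequences
\[a_r(n)=1_{r\mid n}\,T_1^nf_1,\qquad b_r(n)=1_{r\mid n}\,T_2^nf_2\qquad(r\geq1).\]
Together with the constant sequences, they generate an invariant subalgebra that defines an extension $\tilde X$ of $X$. We have $\Lambda_r(f_0,f_1,f_2)=r\,\tau(f_0a_rb_r)$.

The function $a_r$ is invariant under $T_1^r$, and $b_r$ is invariant under $T_2^r$. So $a_rb_r$ is $\cC(\tilde X)$-measurable. As $X$ is sated, we may replace $f_0$ by $\E(f_0|\cC)$, for all $r$ at once. By linearity and approximation in $L^2$, we may then assume that $f_0=ab$, where $a$ is $T_1^q$-invariant and $b$ is $T_2^q$-invariant for some $q$. If $q\mid r$, then $\Lambda_r(ab,f_1,f_2)=\Lambda_r(1,af_1,bf_2)$. It is therefore enough to prove, for arbitrary $f_1,f_2$, that
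\begin{equation}\label{E:pair}
\lim_r\Lambda_r(1,f_1,f_2)=\int\E(f_1|\cH)\,f_2\,d\mu.
\end{equation}

We first compute $\E(a_r|\cH(\tilde X))$. Fix $q$, let $N_i$ be the intersection of $H_q$ with the $i$-th term of the lower central series of $G$, and put $f^{(i)}=\E(f_1|\cI(N_i))$. Since $[G,N_i]\subseteq N_{i+1}$, we have
\[\eta\,T_1^nf^{(i+1)}=T_1^n\,\eta f^{(i+1)}\qquad(\eta\in N_i,\ n\in\Z).\]
So the ergodic averages of $T_1^nf^{(i+1)}$ over $N_i$ converge to $T_1^nf^{(i)}$ in $L^2(X)$, uniformly in $n$. By downward induction on $i$, the conditional expectation of $a_r$ on $\cI(H_q)$ is the sequence $1_{r\mid n}T_1^n\E(f_1|\cI(H_q))$. Letting $q$ increase, we get
\[\E(a_r|\cH(\tilde X))(n)=1_{r\mid n}\,T_1^n\E(f_1|\cH).\]
Now \eqref{E:key}, applied in $\tilde X$, gives $\Lambda_r(1,f_1,f_2)=\Lambda_r(1,\E(f_1|\cH),f_2)$.

By approximation, it remains to prove \eqref{E:pair} when $f_1$ is $H_q$-invariant. The group $G/H_q$ has an infinite cyclic normal subgroup of finite index, and $\phi$ is injective on it. Thus $T_1^r$ and $T_2^r$ have the same image in $G/H_q$ when $r$ is sufficiently divisible. For such $r$ we have $T_1^{rn}f_1=T_2^{rn}f_1$ for all $n$, and so $\Lambda_r(1,f_1,f_2)=\int f_1f_2\,d\mu$.
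\end{proof}

\subsection{Random lines}\label{S:lines}
The following process will serve as a row of our array. For a sequence $\bv=(v_j)_{j\in\Z}$, let $\sigma\bv=(v_{j+1})_{j\in\Z}$.

\begin{prop}\label{P:lines}
Let $X$ be sated. There is a random sequence $(x_j)_{j\in\Z}$ in $X$ such that, with $u_j=u(x_j)$, $v_j=v(x_j)$, $\bu=(u_j)$ and $\bv=(v_j)$:
\begin{enumerate}
\item[(i)] for $j\neq j'$, the pair $(x_j,x_{j'})$ has law $\mu\times_\cH\mu$;
\item[(ii)] $(\bu,\sigma\bv)$ has the same law as $(\bu,\bv)$;
\item[(iii)] $\E(f(x_j)\mid\bu,\bv)=\bar f(u_j,v_j)$ for all $j$ and $f$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\mu=\int\mu_\omega\,d\omega$ be the ergodic decomposition for $H$. Let $\cD$ be the relative Kronecker factor of the $H$-action over $\cI(H)$; see \cite{Fu,Z}. For almost every $\omega$, conditional expectation on $\cD$ agrees with conditional expectation on the Kronecker factor of $(X,\mu_\omega,H)$. The factor $\cD$ contains $\cH$, and it is $G$-invariant because $H$ is normal. Let $u'$ and $v'$ generate $\cU'=\cU\cap\cD$ and $\cV'=\cV\cap\cD$. Since $\E(\cdot|\cD)$ commutes with $G$, it agrees with $\E(\cdot|\cU')$ on $L^\infty(\cU)$, and with $\E(\cdot|\cV')$ on $L^\infty(\cV)$.

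\medskip\noindent\emph{Step 1: $u$, $v$ and $h$ interact only through $\cD$.}
Let $a\in L^\infty(\cU)$ be orthogonal to $\cD$, and let $b\in L^\infty(\cV)$. As $H_q$ is normal in $G$, the measure $\mu_q=\mu\times_{\cI(H_q)}\mu$ defines a $G$-system, and
\[\|\E(ab|\cI(H_q))\|_2^2=\int(a\otimes a)(b\otimes b)\,d\mu_q.\]
In this system, $a\otimes a$ is $\cU$-measurable and $b\otimes b$ is $\cV$-measurable.

For almost every $\omega$, the function $a$ is orthogonal to the Kronecker factor of $\mu_\omega$. So $a\otimes a$ is orthogonal in $L^2(\mu_\omega\times\mu_\omega)$ to every function with a finite $H$-orbit. Over $\omega$, the measure $\mu_q$ has a bounded $H$-invariant density with respect to $\mu_\omega\times\mu_\omega$. Hence $\E(a\otimes a|\cH)=0$ for $\mu_q$, and the integral above vanishes by \eqref{E:key}. Thus $\E(ab|\cH)=0$.

The same argument applies with the roles of $T_1$ and $T_2$ exchanged. We conclude that
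\begin{equation}\label{E:triple}
\int abw\,d\mu=\int\E(a|\cU')\,\E(b|\cV')\,w\,d\mu
\end{equation}
for all $a\in L^\infty(\cU)$, $b\in L^\infty(\cV)$ and $w\in L^\infty(\cH)$. In other words, the law of $(u,v,h)$ arises from that of $(u',v',h)$ by sampling $u$ given $u'$ and $v$ given $v'$, independently. In particular,
\begin{equation}\label{E:hcond}
\E(w|\cU\vee\cV)=\E(w|\cU'\vee\cV')\qquad(w\in L^\infty(\cH)).
\end{equation}

\medskip\noindent\emph{Step 2: lines in $\cD$.}
The Kronecker factor of $\mu_\omega$ is a homogeneous space of a compact group $C_\omega$ in which $H$ has dense image. The group $C_\omega$ is nilpotent, so its identity component $Z_\omega$ is abelian. The closures of the images of the groups $H_{k!}$ are open subgroups that decrease to $Z_\omega$. Consequently, conditional expectation on $\cH$ is given over $\omega$ by averaging over $Z_\omega$.

Let $\rho_\omega$ be the law of $(y_j)_{j\in\Z}=(t^jy)_{j\in\Z}$, where $y$ is uniform in the Kronecker factor and $t$ is independent and uniform in $Z_\omega$. For finitely many $\cD$-measurable functions $f_j$, the map $t\mapsto\int\prod_jf_j(t^jy)\,dy$ is continuous on $C_\omega$. Therefore
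\[\int\bigotimes_jf_j\,d\rho_\omega=\lim_{k\to\infty}\ \lim_{N\to\infty}\frac1{|\Phi_{k,N}|}\sum_{\eta\in\Phi_{k,N}}\int\prod_j\eta^jf_j\,d\mu_\omega,\]
where $(\Phi_{k,N})_N$ is any F\o lner sequence in $H_{k!}$. This shows that $\rho_\omega$ is measurable in $\omega$, so that $\rho=\int\rho_\omega\,d\omega$ is a self-joining of the factor $\cD$. It also shows that $\rho$ is invariant under the diagonal action of $G$, because conjugation by $G$ maps F\o lner sequences of $H_{k!}$ to F\o lner sequences. We regard $\rho$ as a $G$-system.

The measure $\rho$ is invariant under the shift $\sigma$, and $h(y_j)$ does not depend on $j$. For $m\neq0$ the element $t^m$ is uniform in $Z_\omega$, since this group is connected and abelian. So any two distinct coordinates are conditionally independent given $h$. Finally, the conditional expectation of $\bigotimes_jf_j$ on $\cH(\rho)$ is
\[\int_{Z_\omega}\prod_jf_j(z\,t^jy)\,dz,\]
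which is unchanged when $y$ is replaced by $ty$. Hence \emph{every $\cH(\rho)$-measurable function is $\sigma$-invariant}.

\medskip\noindent\emph{Step 3: the analogues of \textup{(ii)} and \textup{(iii)} for $\rho$.}
Put $\bu'=(u'(y_j))_j$ and $\bv'=(v'(y_j))_j$. Functions $a$ of $\bu'$ are $\cU(\rho)$-measurable, and functions $b$ of $\bv'$ are $\cV(\rho)$-measurable. By \eqref{E:key} and Step 2,
\[\int a\cdot\sigma b\,d\rho=\int\E(a|\cH)\cdot\sigma b\,d\rho=\int\E(a|\cH)\cdot b\,d\rho=\int ab\,d\rho.\]
So $(\bu',\sigma\bv')$ has the same law as $(\bu',\bv')$.

Next fix $j$. Let $\tilde X$ be the relatively independent joining of $X$ and $\rho$ over $\cD$, where $\cD$ is identified with the $j$-th coordinate of $\rho$. This is an extension of $X$, and $(\bu',\bv')$ is $\cC(\tilde X)$-measurable. Since $X$ is sated, \eqref{E:hcond} gives
\[\E(w|\cC(\tilde X))=\E(w|\cU'\vee\cV')\qquad(w\in L^\infty(\cH(X))).\]
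Hence the conditional law of $h$ given $(\bu',\bv')$ is its conditional law given $(u'_j,v'_j)$.

\medskip\noindent\emph{Step 4: lifting to $X$.}
Start from $(h,\bu',\bv')$ with the law given by $\rho$. Sample each $u_j$ given $u'_j$ and each $v_j$ given $v'_j$, all independently. By \eqref{E:triple}, each triple $(u_j,v_j,h)$ has the law of $(u,v,h)$ under $\mu$. Then sample each $x_j$, independently, from $\mu$ conditioned on this triple.

Every $x_j$ has law $\mu$. Two distinct points $x_j,x_{j'}$ have the same value of $h$ and are conditionally independent given it, by Step 2. This is (i). Property (ii) follows from the first part of Step 3. By the second part of Step 3 and \eqref{E:hcond}, the conditional law of $h$ given $(\bu,\bv)$ is its conditional law given $(u_j,v_j)$. This gives (iii).
\end{proof}

\subsection{Arrays in nilmanifolds}
In this subsection $G$ is a nilpotent Lie group, $\Gamma$ is a discrete cocompact subgroup, and $\mu$ is the Haar measure of the nilmanifold $G/\Gamma$. A \emph{polynomial map} into $G$ is a finite product of maps $a^{p(\cdot)}$, with $a\in G$ and $p$ an integer valued polynomial.

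We use a theorem of Leibman \cite{L05b}. If $g\colon\Z^2\to G$ is polynomial and $y\in G/\Gamma$, then $\Z^2$ has a finite index subgroup such that, along each of its cosets, $g(\cdot)y$ lies in a closed connected subnilmanifold and is well distributed there. Passing to a smaller finite index subgroup does not change these subnilmanifolds. Indeed, the limit distribution along it is absolutely continuous with respect to the previous one, while proper subnilmanifolds of a connected nilmanifold have measure zero.

\begin{prop}\label{P:nilmanifold}
Let $g_1,\dots,g_d\colon\Z\to G$ be polynomial, with $g_i(0)=1$, and let $f\colon G/\Gamma\to[0,1]$ be continuous. For all sufficiently divisible $r$,
\[\Av_n\int f(x)\prod_{i=1}^df(g_i(rn)x)\,d\mu(x)\geq c_d\Bigl(\int f\,d\mu\Bigr).\]
\end{prop}

\begin{proof}
By convexity of $c_d$, it is enough to prove this with $\mu$ replaced by the Haar measure $\mu_0$ of a connected component $X_0$. Write $X_0=N/\Gamma_0$, with base point $x_0$, where $N$ is the universal cover of the identity component of $G$. Choose $b$ in the identity component of $G$ that acts minimally on $X_0$. All its nonzero powers then act uniquely ergodically on $X_0$. Put
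\[y(m,n)=\bigl(b^mx_0,\ g_1(n)b^mx_0,\ \dots,\ g_d(n)b^mx_0\bigr).\]
By Leibman's theorem, there is a connected subnilmanifold $W$ such that, for all sufficiently divisible $r$, the points $y(rm,rn)$ lie in $W$ and are well distributed there. Averaging first in $m$, we see that the left side of the desired inequality equals
\[\beta=\int_Wf\otimes\dots\otimes f\,dm_W,\]
where $m_W$ is the Haar measure. The first marginal of $m_W$ is $\mu_0$.

Taking $n=0$ shows that $W$ contains the diagonal of $X_0^{d+1}$. So $W$ is the orbit of $(x_0,\dots,x_0)$ under a connected subgroup $L\subseteq N^{d+1}$ whose Lie algebra $\fl$ contains all diagonal vectors.

We need the following observation. \emph{If probability measures $\nu_R$ on $\fl$ are asymptotically translation invariant in total variation, then their images in $W$ under $\exp$ converge weakly to $m_W$.} To see this, note that $\exp(w+w')=\exp(w')\exp(w)$ when $w'$ is central. So every weak limit is invariant under the center of $L$. By induction on $\dim L$, its projection to the quotient of $W$ by the center is the Haar measure. Hence the limit is $m_W$.

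Let $\bw=(w_0,\dots,w_d)$ be uniform in the ball of radius $R$ in $\fl$, and define
\[x_z=\exp\Bigl(w_0+\sum_{i=1}^dz_i(w_i-w_0)\Bigr)x_0\qquad(z\in\Z^d).\]
For a corner, we have $(x_z,x_{z+me_1},\dots,x_{z+me_d})=\exp(M\bw)(x_0,\dots,x_0)$, where
\[M\bw=m\bw+(w',\dots,w'),\qquad w'=(1-m)w_0+\sum_{i=1}^dz_i(w_i-w_0).\]
The linear map $M$ preserves $\fl$. It is the identity on the diagonal vectors and is multiplication by $m\neq0$ modulo them, so it is invertible on $\fl$. By the observation, the law of every corner tends to $m_W$ as $R\to\infty$.

Take a weak limit of the laws of the arrays $(x_z)$. Lemma \ref{L:array}, applied to $\xi_z=f(x_z)$, gives $\beta\geq c_d(\int f\,d\mu_0)$.
\end{proof}

\section{Proofs of the main theorems}

\begin{proof}[Proof of Theorem \ref{T:nil}]
Regard $X$ as a system for a free nilpotent group on two generators. By Lemma \ref{L:sated} we may assume that it is sated. Let $f=1_A$. By Proposition \ref{P:limit}, the limit in the statement exists and equals
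\[\beta=\int\bar f(u(x),v(x'))\,f(x)f(x')\,d(\mu\times_\cH\mu)(x,x').\]

Take the process $(x_j)$ of Proposition \ref{P:lines}, and let $\Theta(\bu,\bv)$ be its conditional law given $(\bu,\bv)$. We build an array $(x_{j,k})_{j,k\in\Z}$ in two stages. First sample $(\bu,\bv)$. Then, independently for each $k$, sample the row $(x_{j,k})_{j\in\Z}$ from $\Theta(\bu,\sigma^k\bv)$.

By property (ii), the pair $(\bu,\sigma^k\bv)$ has the same law as $(\bu,\bv)$. So the construction is well defined, and each row has the law of $(x_j)$. Moreover,
\[u(x_{j,k})=u_j,\qquad v(x_{j,k})=v_{j+k}.\]

Let $m\neq0$. The rows $k$ and $k+m$ are conditionally independent given $(\bu,\bv)$. Hence property (iii) gives
\[\E\,f(x_{j,k})f(x_{j,k+m})f(x_{j-m,k+m})=\E\,\bar f(u_j,v_{j+k})f(x_{j,k+m})f(x_{j-m,k+m}).\]
Here $u_j=u(x_{j,k+m})$ and $v_{j+k}=v(x_{j-m,k+m})$. By property (i), the pair $(x_{j,k+m},x_{j-m,k+m})$ has law $\mu\times_\cH\mu$. So this expectation equals $\beta$.

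The triples we have used are exactly the corners of $\Z^2$ with respect to the basis $(0,1),(-1,1)$. Since $\E\,f(x_{j,k})=\mu(A)$, Lemma \ref{L:array} gives $\beta\geq c_2(\mu(A))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:quasi}]
Let $\alpha=\mu(A)>0$. By \eqref{E:delta}, there is $N\leq\exp(C_1\log^{C_1}(2/\alpha))$ with $\delta(N)<\alpha/2$, where $C_1$ is absolute. By Theorem \ref{T:nil} and Proposition \ref{P:corners}(1),
\[\mu(A\cap T_1^{-n}A\cap T_2^{-n}A)\geq\frac{\alpha}{4N^3}\]
for a syndetic set of $n$. This proves (1).

For (2), let $N=\lceil\exp(c\log^2(1/\alpha))\rceil$. If $c$ and $\alpha$ are small, then $\alpha\leq\delta(N)/36$ by \eqref{E:delta}. Now apply Proposition \ref{P:corners}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:poly}]
Since $c_d$ is non-increasing in $d$, we may discard zero and repeated polynomials. For $f\colon X\to[0,1]$, put
\[\Lambda_r(f)=\Av_n\int f\prod_{i=1}^dT^{p_i(rn)}f\,d\mu.\]
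We show that $\liminf_r\Lambda_r(f)\geq c_d(\int f\,d\mu)$. By the ergodic decomposition, Fatou's lemma and Jensen's inequality, we may assume that $T$ is ergodic.

We use two known results. By Leibman \cite{L05a}, there is $s$, depending only on $d$ and the degrees, such that $\Lambda_r(f)$ does not change when $f$ is replaced by its conditional expectation on the Host--Kra factor $\mathcal Z_s$. In particular, $s$ does not depend on $r$. By Host and Kra \cite{HK}, $\mathcal Z_s$ is an inverse limit of nilsystems.

Given $\epsilon>0$, we can therefore find a factor that is a nilsystem, and a continuous function $f'$ on it with values in $[0,1]$, such that $\|\E(f|\mathcal Z_s)-f'\|_1\leq\epsilon$. Then $|\Lambda_r(f)-\Lambda_r(f')|\leq(d+1)\epsilon$ for every $r$. Proposition \ref{P:nilmanifold} gives
\[\liminf_r\Lambda_r(f)\geq c_d\Bigl(\int f'\,d\mu\Bigr)-(d+1)\epsilon.\]
Letting $\epsilon\to0$ and using the continuity of $c_d$ finishes the proof.
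\end{proof}

\begin{thebibliography}{99}

\bibitem{A10} T. Austin, Deducing the multidimensional Szemer\'edi theorem from an infinitary removal lemma, \emph{J. Anal. Math.} 111 (2010).

\bibitem{A16} T. Austin, Non-conventional ergodic averages for several commuting actions of an amenable group, \emph{J. Anal. Math.} 130 (2016).

\bibitem{Beh} F. A. Behrend, On sets of integers which contain no three terms in arithmetical progression, \emph{Proc. Nat. Acad. Sci. USA} 32 (1946).

\bibitem{BHK} V. Bergelson, B. Host and B. Kra, Multiple recurrence and nilsequences, with an appendix by I. Ruzsa, \emph{Invent. Math.} 160 (2005).

\bibitem{BHMP} V. Bergelson, B. Host, R. McCutcheon and F. Parreau, Aspects of uniformity in recurrence, \emph{Colloq. Math.} 84/85 (2000).

\bibitem{BL96} V. Bergelson and A. Leibman, Polynomial extensions of van der Waerden's and Szemer\'edi's theorems, \emph{J. Amer. Math. Soc.} 9 (1996).

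\bibitem{BL02} V. Bergelson and A. Leibman, A nilpotent Roth theorem, \emph{Invent. Math.} 147 (2002).

\bibitem{BL04} V. Bergelson and A. Leibman, Failure of the Roth theorem for solvable groups of exponential growth, \emph{Ergodic Theory Dynam. Systems} 24 (2004).

\bibitem{Chu} Q. Chu, Multiple recurrence for two commuting transformations, \emph{Ergodic Theory Dynam. Systems} 31 (2011).

\bibitem{DLMS} S. Donoso, A. N. Le, J. Moreira and W. Sun, Optimal lower bounds for multiple recurrence, \emph{Ergodic Theory Dynam. Systems} 41 (2021).

\bibitem{DS} S. Donoso and W. Sun, Quantitative multiple recurrence for two and three transformations, \emph{Israel J. Math.} 226 (2018).

\bibitem{FSSSZ} J. Fox, A. Sah, M. Sawhney, D. Stoner and Y. Zhao, Triforce and corners, \emph{Math. Proc. Cambridge Philos. Soc.} 169 (2020).

\bibitem{FrKu} N. Frantzikinakis and B. Kuca, Joint ergodicity for commuting transformations and applications to polynomial sequences, \emph{Invent. Math.} 239 (2025).

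\bibitem{Fu} H. Furstenberg, Ergodic behavior of diagonal measures and a theorem of Szemer\'edi on arithmetic progressions, \emph{J. Anal. Math.} 31 (1977).

\bibitem{FK} H. Furstenberg and Y. Katznelson, An ergodic Szemer\'edi theorem for commuting transformations, \emph{J. Anal. Math.} 34 (1978).

\bibitem{Gow} W. T. Gowers, Hypergraph regularity and the multidimensional Szemer\'edi theorem, \emph{Ann. of Math.} 166 (2007).

\bibitem{HK} B. Host and B. Kra, Nonconventional ergodic averages and nilmanifolds, \emph{Ann. of Math.} 161 (2005).

\bibitem{JLLOS} M. Jaber, Y. P. Liu, S. Lovett, A. Ostuni and M. Sawhney, Quasipolynomial bounds for the corners theorem, arXiv:2504.07006.

\bibitem{K} A. Khintchine, Eine Versch\"arfung des Poincar\'eschen ``Wiederkehrsatzes'', \emph{Compositio Math.} 1 (1935).

\bibitem{KKS} A. Koutsogiannis, B. Kuca and W. Sun, Structure of 2-step nilpotent ergodic averages for distinct-degree polynomials, arXiv:2607.29368.

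\bibitem{L98} A. Leibman, Multiple recurrence theorem for measure preserving actions of a nilpotent group, \emph{Geom. Funct. Anal.} 8 (1998).

\bibitem{L00} A. Leibman, The structure of unitary actions of finitely generated nilpotent groups, \emph{Ergodic Theory Dynam. Systems} 20 (2000).

\bibitem{L05a} A. Leibman, Convergence of multiple ergodic averages along polynomials of several variables, \emph{Israel J. Math.} 146 (2005).

\bibitem{L05b} A. Leibman, Pointwise convergence of ergodic averages for polynomial actions of $\Z^d$ by translations on a nilmanifold, \emph{Ergodic Theory Dynam. Systems} 25 (2005).

\bibitem{L10} A. Leibman, Orbit of the diagonal in the power of a nilmanifold, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{SSZ} A. Sah, M. Sawhney and Y. Zhao, Patterns without a popular difference, \emph{Discrete Anal.} (2021), Paper No. 8.

\bibitem{W} M. Walsh, Norm convergence of nilpotent ergodic averages, \emph{Ann. of Math.} 175 (2012).

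\bibitem{Z} R. Zimmer, Extensions of ergodic group actions, \emph{Illinois J. Math.} 20 (1976).

\bibitem{ZK} P. Zorin-Kranich, Norm convergence of multiple ergodic averages on amenable groups, \emph{J. Anal. Math.} 130 (2016).

\end{thebibliography}

\end{document}
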